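\documentclass[aps,pre,twocolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{From static to dynamical Universality in the $3d$ diluted Ising
model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the critical relaxational dynamics of the three
dimensional diluted Ising model. We prove an exact inequality between
the relaxation times of two samples with different dilutions. It
implies that, if the dilutions share a static fixed point and each one
obeys dynamical scaling with its own exponent $z$, then these
exponents are exactly equal. We also obtain a formula for $z$ that
contains only the Gibbs measure. We end with the consequences for the
numerical estimates.
\end{abstract}

\pacs{05.50.+q, 64.60.Ht, 75.10.Nr}
\maketitle

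Is the dynamical exponent of a disordered magnet as universal as its
static exponents? So far this question has been addressed by fits and
by perturbation theory.

For the statics of the three dimensional diluted Ising model the
picture is settled, at the level of numerical evidence. Once the
scaling corrections are under control, the data are described by a
single random fixed point~\cite{BALL}, with $\nu=0.683(2)$,
$\eta=0.036(1)$ and a correction-to-scaling exponent
$\omega=0.33(3)$~\cite{HPPV}.

The values found for the dynamical exponent are more scattered.
Neutron scattering on ${\rm Fe}_{p}{\rm Zn}_{1-p}{\rm F}_2$ gave
$z=1.7(2)$ at $p=0.46$~\cite{BELANGER}, and M\"ossbauer spectroscopy
gave $z=2.18(10)$ at $p=0.9$~\cite{ROSOV}. The perturbative
renormalization group (RG) predicts a single exponent~\cite{GMM},
whose estimate at two and three loops is $z\simeq2.18$~\cite{JOS,HPV}.

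On the numerical side, Heuer found $z=2.4(1)$ at
equilibrium~\cite{HEUER}. Parisi, Ricci-Tersenghi and
Ruiz-Lorenzo~\cite{PRR} followed the growth of the susceptibility
after a quench, $\chi(t)\sim t^{\gamma/(\nu z)}$. Taking static
Universality and dynamical scaling as given, they showed that four
concentrations, with $0.5\le p\le0.8$, can be fitted with one exponent,
$z=2.62(7)$. The most accurate test is due to Hasenbusch, Pelissetto
and Vicari~\cite{HPV}. They obtained $z=2.35(2)$ for three kinds of
disorder, assuming that the dynamics brings no new slow corrections.
Short-time simulations at weak dilution give a lower
value~\cite{PRUDNIKOV}.

None of this shows that $z$ {\it must} be the same along the critical
line. Static Universality is not, in general, taken to imply dynamical
Universality~\cite{HH,KAGOME}. Beyond perturbation theory one static
fixed point might carry several dynamical ones, or a whole line of
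them, and in two dimensions a dilution dependent $z$ has been
reported~\cite{ZHONG}. The exact constraints that we know of are
inequalities, such as $z\ge\gamma/\nu$~\cite{ABE} and
$z\ge2$~\cite{MSW}, and they do not relate different dilutions.

The aim of this paper is to exclude that possibility in three
dimensions. We start from the two premises of Ref.~\cite{PRR}, a
common static fixed point and dynamical scaling at each dilution, and
we give them a precise form. These premises remain hypotheses. From
them we prove that $z$ does not depend on the dilution. We use no
expansion, no dynamical RG transformation and no assumption that
relates the dynamics of different dilutions. To our knowledge this is
the first nonperturbative derivation of this Universality.

The idea is that an observable is slow if and only if it can be
reconstructed from the spins on a sparse set of walls. The second
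property is static, so it can be carried from one dilution to another
through the block spins. For diffusion on fractals an analogous static
characterization of the walk dimension is known~\cite{GHL}. The
comparison of states by local random maps comes from the theory of
mixed-state phases~\cite{CHANNELS}, and related constructions have
been used to prove fast mixing away from criticality~\cite{YIN}.

We work on a periodic cubic lattice of side $L$, with
\begin{equation}
{\cal H}=-\sum_{<ij>}\epsilon_i\epsilon_jS_iS_j\ ,\qquad
M=\sum_i\epsilon_iS_i\ .
\end{equation}
Each $\epsilon_i$ is independently 1 or 0, with mean $p$. For
convenience the empty sites also carry a (free) spin $S_i=\pm1$. We
call $\pi$ the Gibbs measure of one sample. The symbols $\av{\cdot}$,
$\Var$ and $\|f\|^2=\av{f^2}$ refer to $\pi$, and a bar denotes the
disorder average. We say that a property holds {\it typically} if the
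probability of the samples where it holds tends to one as
$L\to\infty$. Distances are taken in the maximum norm, and the lengths
$L$, $\ell$, $R$, $r$ and $b$ are powers of two. The total variation
distance is $d(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.

Time is continuous, and the spin $j$ flips at the Metropolis rate
$c_j(S)=\min(1,e^{-\Delta{\cal H}/T})$~\cite{NOTE1}. Let $P_tf(S)$ be
the mean of $f$ at time $t$ when the system starts from $S$, and let
$\nabla_jf$ be the change of $f$ when $S_j$ is flipped. By detailed
balance $P_t$ is self-adjoint, and
\begin{equation}
{\cal E}(f,g)\equiv-\frac{d}{dt}\av{fP_tg}\Big|_{t=0}
=\frac12\sum_j\av{c_j\nabla_jf\,\nabla_jg}\ .
\label{dirichlet}
\end{equation}
The relaxation time $\tau$ of the sample is the inverse spectral gap,
{\it i.e.}\ the best constant in $\Var f\le\tau{\cal E}(f,f)$. The
autocorrelation time of the magnetization, $\tau_M$, is defined by
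$\av{MP_{\tau_M}M}=\av{M^2}/4$. Finally,
\begin{equation}
X_{ij}(t)=\av{S_jS_i}-\av{S_jP_tS_i}
\label{response}
\end{equation}
is $T$ times the response at $i$ to a field applied at $j$ during a
time $t$, by the fluctuation-dissipation theorem. We will see that
$X_{ij}\ge0$.

We now state the premises. We say that the concentration $p$, at its
critical temperature, obeys dynamical scaling with exponent $z>0$ if
the following two upper bounds hold.

(D1) {\it Finite-size scaling.} For every $\zeta>0$, typically
$\tau\le L^{z+\zeta}$. Moreover, take a cube of side $\ell-1$ and
freeze the spins around it in a configuration drawn from $\pi$. The
probability, over the disorder and these spins, that its relaxation
time exceeds $\ell^{z+\zeta}$ decays faster than any power of $\ell$,
uniformly in $L$~\cite{NOTE2}.

(D2) {\it Scaling of the response.} There are constants $c$ and $C_n$
such that, for all $n\ge1$, $t\ge1$ and $L$,
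\begin{equation}
\sum_j|i-j|^n\,\overline{X_{ij}(t)}\le C_n\,t^{(n+c)/z}\ .
\label{moments}
\end{equation}
These are the moments of the usual scaling form
$t^{(2-\eta)/z}\Phi(kt^{1/z})$ in Fourier space, for which $c=2-\eta$.

The static premises are also two.

(S1) {\it Criticality.} For every $\theta<1$, the pairs with
$|i-j|\le L^\theta$ typically contribute at most one half of
$\av{M^2}$. By the Markov inequality this follows from the standard
laws $\overline{\av{S_iS_j}}\sim|i-j|^{-1-\eta}$ and
$\av{M^2}\sim L^{5-\eta}$, with $\eta<2$.

The second one is Wilson's picture of a common fixed point. Take two
samples, with concentrations $p$ and $p'$; primes will always refer to
the second. Divide the lattice in blocks of side $b$ and assign to
each one a block spin. The rule can be random and can depend on the
sample, but it uses only the spins of that block (the majority rule is
an example). Let $Y$ be the set of the block spins, and $\mu$, $\mu'$
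its distributions in the two samples.

An RG step presupposes that the system is no longer critical when $Y$
is fixed~\cite{EFS}. To measure this, group the blocks in cubic cells
of side $r<L$. Give each cell one of eight colors, according to the
parities of its coordinates, and list the cells $Q_1,Q_2,\dots$ color
by color. Let $K_n$ be the equilibrium distribution of the spins in
$Q_n$, conditioned on $Y$ and on the spins in $Q_1,\dots,Q_{n-1}$. Let
$K_n^{\rm loc}$ be the distribution conditioned only on those of these
variables that lie in $Q_n$ or in the cells touching it. The screening
error is
\begin{equation}
\sigma=\sum_n\E\,d(K_n,K_n^{\rm loc})\ ,
\label{screening}
\end{equation}
where the mean is over the equilibrium distribution of $(S,Y)$. No
control of the worst block configuration is involved.

(S2) {\it Common static fixed point.} There is $a>0$ such that, for
each large $L$, one can choose $b\le r\le L^{1-a}$, the block rules
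and a joint distribution of the two samples (with the right marginals)
for which, typically,
\begin{equation}
d(\mu,\mu')+\sigma+\sigma'\le L^{-a}\ .
\label{static}
\end{equation}

This condition involves only the two Gibbs measures. The exponent $a$
can be arbitrarily small, and the RG picture suggests that (S2) holds
as soon as $\omega>0$~\cite{NOTE3}.

Our main result is the following. {\it Let $p$ and $p'$ satisfy
{\rm (S1)} and {\rm (S2)}. If they obey {\rm (D1)} and {\rm (D2)} with
exponents $z$ and $z'$ respectively, then}
\begin{equation}
z=z'\ .
\label{main}
\end{equation}

We will deduce it from an inequality that needs none of these
hypotheses. Fix $R\ge1$ and $\ell=32R\le L$. For $k=0,\dots,\ell-1$,
the {\it walls} $W_k$ are the sites with at least one coordinate equal
to $k$ modulo $\ell$. They cut the lattice in cubes of side $\ell-1$.
Let $\rho(t)$ be the Gibbs probability, averaged over $k$, that some
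cube has a relaxation time larger than $t$ when the spins on $W_k$ are
frozen. Let
\begin{equation}
\lambda(t,R)=\sum_{i,j:\,|i-j|>R}X_{ij}(t)
\end{equation}
be the total response beyond the distance $R$.

A {\it map of range} $R$ is a function $\Psi(S,V)$ whose value is a
spin configuration. Here $V$ consists of one random variable per site,
independent of each other and of $S$, and the spin $\Psi_i$ depends
only on the $S_j$ and $V_j$ with $|i-j|\le R$. The map {\it converts
$\pi$ into $\pi'$ with error $\delta$} if, for $S$ drawn from $\pi$,
the distribution of $\Psi$ is within a distance $\delta$ of $\pi'$.

{\it Take any two nonempty samples, at any two positive temperatures.
If a map of range $R$ converts $\pi$ into $\pi'$ with error $\delta$,
then for all $t,t'>0$}
\begin{equation}
1-e^{-2t/\tau}\le48\,\frac{t'}{\tau'_M}
+1792\left[\lambda(t,R)+\rho'(t')+\delta\right] .
\label{exact}
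\end{equation}
When the bracket is negligible, the two sides compare the slowing down
between the scales $R$ and $L$ in the two samples. The proof takes
four steps.

The first step concerns independent variables. Call $W_k(h)$ the set
of sites within a distance $h$ of $W_k$. A given site belongs to
$W_k(2R)$ for at most $3(4R+1)<\ell/2$ values of $k$. Let $U=\{U_j\}$
be independent of each other and of $S$, and let $F(S,U)$ be bounded.
Suppose that $F_k$ depends only on $S$ and on the $U_j$ with
$j\in W_k(2R)$. We claim that
\begin{equation}
\E\,\Var(F|S)\le\frac2\ell\sum_k\E\,(F-F_k)^2\ ,
\label{noise}
\end{equation}
where $\E$ is the mean over $S$ and $U$, and $\Var(F|S)$ is the
variance over $U$ at fixed $S$. The argument is the one that forbids
sparse reconstruction for independent spins~\cite{GP}.

Fix $S$ and use the Hoeffding--Efron--Stein
decomposition~\cite{EFRON}, $F=\sum_AF^A$. Here $A$ runs over the sets
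of sites, $F^A$ depends only on the $U_j$ with $j\in A$, and its mean
over any one of them is zero. The terms are orthogonal, so the
variance of $F$ is the sum of the mean squares of the $F^A$ with
$A\ne\emptyset$. The function $F_k$ has no component with
$A\not\subset W_k(2R)$. Hence the mean square of $F-F_k$ is at least
the sum of the mean squares of those $F^A$. Every nonempty $A$ is of
this kind for at least half of the values of $k$, and
Eq.~(\ref{noise}) follows.

In the second step we build an observable that can be read from the
walls. Define the reconstruction error
\begin{equation}
D_h(f)=\frac1\ell\sum_k\min_{f_k}\|f-f_k\|^2\ ,
\label{error}
\end{equation}
where $f_k$ is any function of the spins in $W_k(h)$. The minimum is
attained at the conditional mean of $f$, and $D_R\le D_0$. We claim
that every nonempty sample has an observable $f$ such that, for all
$t>0$,
\begin{equation}
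|f|\le1\ ,\quad\Var f\ge\frac1{64}\ ,\quad
D_0(f)\le\frac{t}{8\tau_M}+\rho(t)\ .
\label{slow}
\end{equation}

Let $m=M/\|M\|$, and let $\hat m$ be $m$ truncated to the interval
$[-2,2]$. Then $|m-\hat m|\le m^2/8$. In a ferromagnet at zero field
the Lebowitz inequality~\cite{LEBOWITZ} gives $\av{m^4}\le3$, so that
$\|m-\hat m\|\le\sqrt3/8<1/4$. We take $f=\frac12P_s\hat m$, with
$s=\tau_M/2$. This function is odd and $|f|\le1$. Since $\|P_sm\|=1/2$
and $P_s$ is a contraction, $\|f\|\ge1/8$. The spectral theorem and
the bound $xe^{-2sx}\le1/(2es)$ give
\begin{equation}
{\cal E}(f,f)\le\frac{\|\hat m\|^2}{8es}\le\frac1{8\tau_M}\ .
\label{energy}
\end{equation}

Now freeze the spins on $W_k$. The cubes are then independent, so the
relaxation time of their union is the largest of their relaxation
times. If it does not exceed $t$, the conditional variance of $f$ is
at most $t$ times the conditional mean of
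$\frac12\sum_{j\notin W_k}c_j(\nabla_jf)^2$. Otherwise it is at most
one. Averaging over the frozen spins and over $k$ we get
$D_0(f)\le t\,{\cal E}(f,f)+\rho(t)$, which proves Eq.~(\ref{slow}).

The third step carries this observable to the other sample. Let $f$ be
the function of Eq.~(\ref{slow}) for the primed sample, and write
$D'=D'_0(f)$. Let $f_k$ be its conditional mean under $\pi'$, given
the spins on $W_k$. Set $F=f(\Psi)$ and $F_k=f_k(\Psi)$. Since
$(f-f_k)^2$ takes values in $[0,4]$,
\begin{equation}
\frac1\ell\sum_k\E\,(F-F_k)^2\le D'+4\delta\ .
\label{pullback}
\end{equation}
Let $g(S)$ be the mean of $F$ over $V$, so that $|g|\le1$. The
function $F_k$ depends only on the $S_j$ and $V_j$ in $W_k(R)$. Its
mean over $V$ is thus a function of the spins in $W_k(R)$, and the
Jensen inequality gives
\begin{equation}
D_R(g)\le D'+4\delta\ .
\label{gwalls}
\end{equation}

We must check that $g$ is not almost constant. The function
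$(f-\E F)^2$ also takes values in $[0,4]$, so the total variance of
$F$ is at least $\Var'f-4\delta$. By Eqs.~(\ref{noise}) and
(\ref{pullback}), the part of it that is due to $V$ is
$\E\,\Var(F|S)\le2D'+8\delta$. The remainder is the variance of $g$:
\begin{equation}
\Var\,g\ge\frac1{64}-2D'-12\delta\ .
\label{gvar}
\end{equation}

The fourth step is the converse of the second: an observable that can
be read from the walls is slow. We claim that, for any $|g|\le1$,
\begin{equation}
\left(1-e^{-2t/\tau}\right)\Var\,g\le4D_R(g)+8\lambda(t,R)\ .
\label{converse}
\end{equation}

To prove it we write the dynamics as a function of independent noises.
Give each site a Poisson process $U_j$ of points $(s,\pm,u)$, with
unit density on $[0,t]\times\{+,-\}\times[0,1]$. At the time $s$ of a
point, $S_j$ is flipped if it differs from the sign of the point and
$u\le c_j$. This rule produces the rates $c_j$. The rate of an upward
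flip increases with the local field and that of a downward flip
decreases with it. Thus two ordered configurations stay ordered when
they are driven by the same noise, and $P_sS_i$ is an increasing
function. We draw the initial configuration $S$ from $\pi$, so that
$S(s)$ has the distribution $\pi$ at all times.

Let us add one point to $U_j$ at the time $s$. The values of $(\pm,u)$
for which it flips the spin have measure $c_j(S(s))$. The two
resulting configurations are ordered, and the later noise is
independent of them. Hence the probability that they differ at the
site $i$ at the time $t$ is $\frac12|\nabla_jP_{t-s}S_i|$. Integrated
over the added point, the probability of changing $S_i(t)$ is
therefore
\begin{align}
\frac12\int_0^t\!ds\,\av{c_j|\nabla_jP_sS_i|}
&=\frac12\int_0^t\!ds\,{\cal E}(S_j,P_sS_i)\nonumber\\
&=\frac12X_{ij}(t)\ .
\label{damage}
\end{align}
The first equality holds because $\nabla_jS_j=\pm2$ and
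$\nabla_jP_sS_i$ never have opposite signs. This is a form of the
known relation between damage spreading and
correlations~\cite{DAMAGE}. It shows that $X_{ij}\ge0$.

Let $g_k$ be the conditional mean of $g$, given the spins in $W_k(R)$.
This time we set $F=g(S(t))$ and $G_k=g_k(S(t))$, and we call $F_k$
the mean of $G_k$ over the $U_j$ with $j\notin W_k(2R)$. We apply to
these $U_j$ the Poincar\'e inequality for Poisson
processes~\cite{POISSON}. It states that the variance of a square
integrable functional is at most the mean square of its change when
one point is added, integrated over that point. Here the change of
$G_k$ is at most 2, and it vanishes unless $S_i(t)$ changes for some
$i\in W_k(R)$. By Eq.~(\ref{damage}),
\begin{equation}
\E\,(G_k-F_k)^2\le2\!\!\sum_{\substack{i\in W_k(R)\\ j\notin W_k(2R)}}
\!\!X_{ij}(t)\le2\lambda(t,R)\ .
\end{equation}
By stationarity $\E\,(F-G_k)^2=\|g-g_k\|^2$, and so
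\begin{equation}
\E\,(F-F_k)^2\le2\|g-g_k\|^2+4\lambda(t,R)\ .
\end{equation}
We insert this in Eq.~(\ref{noise}). Its left-hand side is now
$\av{g^2}-\av{(P_tg)^2}$, which is at least
$(1-e^{-2t/\tau})\Var\,g$. This proves Eq.~(\ref{converse}).

Putting together Eqs.~(\ref{gwalls}), (\ref{gvar}) and
(\ref{converse}) we find
\begin{equation}
\frac{1-e^{-2t/\tau}}{64}\le6D'+28\delta+8\lambda(t,R)\ .
\end{equation}
By Eq.~(\ref{slow}), $D'\le t'/(8\tau'_M)+\rho'(t')$. The proof of
Eq.~(\ref{exact}) is complete.

Next we show that the block spins provide the map. It is an RG step in
the first sample, followed by an inverse RG step~\cite{INVERSE} in the
second. From $S$ we compute $Y$ with the rule of the first sample.
Then we generate new spins in $Q_1,Q_2,\dots$ with the distributions
$K_n^{\rm loc}$ of the second sample (defined arbitrarily for
conditions of zero probability). Each block and each cell uses its own
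random numbers, which we attach to one of its sites. Cells of the same
color do not touch. By induction, a cell of the $q$th color depends
only on the input at most $q$ cells away. The range of the map is thus
at most $9r$.

To bound the error, draw $Y$ from $\mu'$ and generate the cells with
the exact distributions $K_n$ of the second sample. This procedure
gives $\pi'$. Couple it to the previous one, stage by stage, so that
they agree with the largest possible probability. The block spins
differ with probability $d(\mu,\mu')$. The first disagreement occurs
in $Q_n$ with probability at most $\E\,d(K_n,K_n^{\rm loc})$.
Therefore
\begin{equation}
\delta\le d(\mu,\mu')+\sigma'\ .
\label{maperror}
\end{equation}
Under (S2) we can typically take $\delta\le L^{-a}$, for any
$R\ge9L^{1-a}$.

The other terms of Eq.~(\ref{exact}) are estimated at each
concentration separately. Fix $0<\theta<1$ and a small $\zeta>0$, and
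let $R$ be within a factor two of $L^\theta$. By Eq.~(\ref{moments}),
\begin{equation}
\overline{\lambda(R^{z-\zeta},R)}\le C_nL^3R^{\,c-n\zeta/z}
\end{equation}
for every $n$. By (D1) and a sum over the cubes,
$\overline{\rho(\ell^{z+\zeta})}$ also decays faster than any power of
$L$. The Markov inequality then shows that, for each fixed $q$,
typically
\begin{equation}
\lambda(R^{z-\zeta},R)+\rho(\ell^{z+\zeta})\le L^{-q}\ .
\label{small}
\end{equation}

We also need a lower bound on $\tau_M$. Increasing functions are
positively correlated under $\pi$~\cite{FKG}, so
$\av{S_jP_tS_i}\ge0$. We can thus drop from $\av{MP_tM}$ the pairs
with $|i-j|\le R$. Using (S1), with a slightly larger $\theta$, we
typically have
\begin{equation}
\av{MP_tM}\ge\frac12\av{M^2}-\lambda(t,R)\ .
\end{equation}
For $t=R^{z-\zeta}$ this exceeds $\av{M^2}/4$, by Eq.~(\ref{small})
and $\av{M^2}\ge1$. Hence $\tau_M\ge R^{z-\zeta}$. Since $\theta$ can
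be taken as close to one as we wish, for every $\zeta>0$ we typically
have
\begin{equation}
\tau_M\ge L^{z-\zeta}\ .
\label{taum}
\end{equation}

We can now prove Eq.~(\ref{main}). Choose $0<\kappa<\min(1,a,a/z)$ and
take $\theta=1-\kappa$, so that $R\ge9L^{1-a}$ for large $L$. In
Eq.~(\ref{exact}) put $t=R^{z-\zeta}$ and $t'=\ell^{z'+\zeta}$. A
finite number of typical properties hold together with probability
tending to one, whatever the joint distribution of the two samples.
For large $L$ there is thus a pair of samples that satisfies
$\tau\le L^{z+\zeta}$ and Eqs.~(\ref{static}), (\ref{small}) and
(\ref{taum}). Since $1-e^{-2x}\ge\min(x,1/2)$, for this pair
Eq.~(\ref{exact}) becomes
\begin{equation}
L^{-\kappa z-2\zeta}\le C\left(L^{-\kappa z'+2\zeta}+L^{-a}\right) ,
\end{equation}
with $C$ independent of $L$. For small $\zeta$ we have
$\kappa z+2\zeta<a$, so the last term is negligible and
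$z'\le z+4\zeta/\kappa$. Letting $\zeta\to0$ gives $z'\le z$. The
hypotheses are symmetric in $p$ and $p'$, hence $z=z'$.

The same estimates identify the static quantity that fixes $z$. Let
$\Delta(\ell,L)$ be the minimum of $D_0(f)$ over the observables with
$|f|\le1$ and $\Var f\ge1/64$. It is the smallest error with which a
fluctuating observable can be read from walls of spacing $\ell$, and
it depends only on $\pi$. By Eqs.~(\ref{converse}) and (\ref{slow}),
in every nonempty sample and for all $t_1,t_2>0$,
\begin{equation}
\frac{1-e^{-2t_1/\tau}}{256}-2\lambda(t_1,R)\le\Delta
\le\frac{t_2}{8\tau_M}+\rho(t_2)\ .
\end{equation}
Take $t_1=R^{z-\zeta}$ and $t_2=\ell^{z+\zeta}$, and use
$\tau\le L^{z+\zeta}$ together with Eqs.~(\ref{small}) and
(\ref{taum}). Up to constant factors, $\Delta\,(L/\ell)^z$ typically
lies between $L^{-2\zeta}$ and $L^{2\zeta}$. This is our second
result. {\it If one concentration satisfies {\rm (D1)}, {\rm (D2)} and
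{\rm (S1)}, then for $\ell$ of order $L^\theta$, with any
$0<\theta<1$,}
\begin{equation}
z=\lim_{L\to\infty}\frac{\ln\Delta(\ell,L)}{\ln(\ell/L)}
\qquad\text{\it in probability.}
\label{formula}
\end{equation}

Any trial observable therefore gives a lower bound on $z$, and the
best one gives $z$ itself. Notice that $2D_0(f)$ is the mean square
change of $f$ when the interiors of the cubes are thermalized again.
It can be measured with cluster algorithms, without running the local
dynamics.

Equation~(\ref{formula}) also shows that at most one exponent can
satisfy (D1) and (D2), however it is measured. This brings in the
off-equilibrium regime. Suppose that an exponent $z_{\rm off}$ bounds,
as in (D1), the equilibration times from arbitrary initial conditions.
Suppose also that it bounds the response after the quench, as in (D2),
uniformly in the waiting time. Relaxation times are at most a constant
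times equilibration times~\cite{LP}, and in a finite lattice the
response tends to its equilibrium value for long waiting times. Hence
$z_{\rm off}$ satisfies (D1) and (D2), and $z_{\rm off}=z$. This agrees
with the field theory of the critical quench~\cite{JSS}. We have not
derived the growth law of $\chi(t)$ itself.

We can now return to the numerical estimates. Under our hypotheses the
agreement found in Ref.~\cite{PRR} for four concentrations is an exact
identity. It extends to every $p$ in the basin of the random fixed
point, which is expected to be the whole range between the percolation
threshold and $p=1$. This includes $p=0.9$, which could not be fitted
in that work, and the strongly diluted region.

The values $2.62(7)$ and $2.35(2)$ differ by $0.27(7)$. Such a
difference cannot be ascribed to the different ranges of dilution, and
the same holds for any splitting in a weakly and a strongly disordered
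dynamical class. Either some of these numbers are effective exponents,
or one of the four premises fails. The value $2.35(2)$ was obtained
where the leading static correction vanishes, so it is the natural
estimate for the whole line. Our argument does not give a new
numerical value of $z$.

The proof holds without changes for bond dilution and for any other
ferromagnetic nearest-neighbor couplings, and the two samples can have
different kinds of disorder. It does not conflict with the known
dependence of $z$ on the type of dynamics~\cite{HH}. With a
conservation law a cube with frozen walls does not thermalize, so the
second step fails. With cluster moves the fourth step fails.

Some questions remain open. The $\pm J$ model is not covered, because
we have used ferromagnetic inequalities. In two dimensions the static
corrections are logarithmic, so (S2) is not expected and we cannot
decide on the findings of Ref.~\cite{ZHONG}. Lastly, we control the
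relaxation times only up to factors $L^{\zeta}$. A sharper version of
Eq.~(\ref{exact}) would be needed to tell whether the leading
dynamical correction-to-scaling exponent equals the static one.

\begin{thebibliography}{99}
\bibitem{NOTE1} All the proofs hold as well for the heat-bath rates.
Continuous time corresponds to updating the sites in random order.
Sequential sweeps violate detailed balance and are not covered.
\bibitem{NOTE2} By the Markov inequality, (D1) holds if the $n$th
moments of these relaxation times scale with the exponent $nz$, for
all $n$. It allows for rare slow samples. In particular it is
compatible with a tail of the form $\exp[-C(\ln\ell)^{3/2}]$, which is
the one suggested by the Griffiths regions; see A. J. Bray, Phys. Rev.
Lett. {\bf 60}, 720 (1988).
\bibitem{NOTE3} This note only motivates (S2) and is not used in the
proofs. The distributions of the renormalized couplings approach the
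same fixed distribution, so the samples can be paired in such a way
that these couplings differ by about $b^{-\omega}$ per block. This
gives $d(\mu,\mu')\lesssim(L/b)^3b^{-\omega}$, a negative power of $L$
if $b=L^{1-x}$ with $0<x<\omega/(3+\omega)$. At fixed $Y$ the
correlation length should be of order $b$, so each term of
Eq.~(\ref{screening}) should decay quickly with $r/b$. Even
$\sigma\lesssim(L/r)^3(b/r)^y$, with any $y>0$, is enough: take
$r=L^{1-a}$ with $a$ small.
\end{thebibliography}

\end{document}
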